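# A short proof of the Lieb–Robinson bound for the Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Islambekov, Sims and Teschl proved a Lieb–Robinson bound for the Toda lattice with arbitrary bounded initial data. We prove their theorem, with smaller constants, by one application of Gronwall's inequality in a norm centred at the observed site. No expansion of the solution is needed. In a supplement we lower the velocity bound from about $33.2\|L\|$ to $4.15\|L\|$, where $L$ is the Lax operator, and show that the resulting growth rate has optimal order.

## 1. The theorem

Let $M=\ell^\infty(\mathbb Z,\mathbb R^2)$, with points $x=(a_k,b_k)_{k\in\mathbb Z}$. In Flaschka's variables the Toda lattice is

$$
\dot a_k=a_k(b_{k+1}-b_k),\qquad \dot b_k=2(a_k^2-a_{k-1}^2). \tag{1}
$$

Write $\Phi_t$ for its flow. Fix an initial condition $x\in M$, and let $K$ be the norm on $\ell^2(\mathbb Z)$ of its Lax operator

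$$
(Lf)_k=a_kf_{k+1}+a_{k-1}f_{k-1}+b_kf_k .
$$

The influence of site $m$ on site $n$ is measured by

$$
J_{nm}(t)=\max_{z\in\{a_m,b_m\}}\max\bigl(|\partial_z a_n(t)|,\ |\partial_z b_n(t)|\bigr),
$$

where $\partial_z$ differentiates with respect to the initial condition.

The Poisson bracket of functions $F,B:M\to\mathbb C$ is

$$
\{F,B\}=\frac14\sum_k a_k\Bigl[\partial_{a_k}F\,(\partial_{b_{k+1}}B-\partial_{b_k}B)-(\partial_{b_{k+1}}F-\partial_{b_k}F)\,\partial_{a_k}B\Bigr]. \tag{2}
$$

We consider observables $A:M\to\mathbb C$ with $\sum_m[A]_m<\infty$, where

$$
[A]_m=\sup_t|(\partial_{a_m}A)(\Phi_tx)|+\sup_t|(\partial_{b_m}A)(\Phi_tx)|.
$$

As in [IST], observables are understood to obey the coordinate chain rule for $\partial_z(A\circ\Phi_t)$. This is automatic if $A$ is Fréchet differentiable (Remark 1).

For $\mu>0$, the Lieb–Robinson bound with prefactor $c$ and rate $\omega$ consists of two inequalities:

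$$
J_{nm}(t)\le c\,e^{\omega|t|-\mu|n-m|}, \tag{A}
$$

$$
|\{A\circ\Phi_t,B\}(x)|\le \frac c4(1+e^\mu)\,\|a\|_\infty\sum_{n,m}[A]_m[B]_n\,e^{\omega|t|-\mu|n-m|}. \tag{B}
$$

They are to hold for all $t\in\mathbb R$, all sites and all observables $A,B$. The velocity is $v=\omega/\mu$. Throughout, $\lambda=1+\sqrt{17}$.

### Previous results

Bounds of this kind go back to Lieb and Robinson [LR] and, for classical lattices, to Marchioro, Pellegrinotti, Pulvirenti and Triolo [MPPT]. The main result of Islambekov, Sims and Teschl [IST, Theorems 2.1 and 2.3] is that (A) and (B) hold for all $x\in M$ and $\mu>0$ with

$$
c=\frac8{\sqrt{17}},\qquad \omega=\lambda K\,(1+\mu e^{\mu+1}). \tag{3}
$$

Their proof iterates a matrix integral inequality into a series over lattice paths. It then diagonalizes a majorizing matrix and estimates the tail of the series by Stirling's formula, treating two time regimes separately.

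We know of no shorter proof in the literature. Aggarwal [A, §4.1] proves related comparison estimates for Toda lattices by induction on integral inequalities. Koot and van de Ven [KV] extend the method of [MPPT] to other oscillator systems. For quantum spins, Braester, Luo, Peykanu and Solomakha [BLPS] replace path counting by a comparison with a matrix exponential, a resolvent estimate and a contour integral.

### What is new

**Theorem 1.** *For every $x\in M$ and $\mu>0$, (A) and (B) hold with $c=8/\lambda$ and $\omega=\lambda Ke^\mu$.*

Since $\lambda>\sqrt{17}$ and $e^\mu\le 1+\mu e^\mu$, both constants are at most those in (3). Theorem 1 therefore contains the result of [IST] at full strength.

Our main contribution is its proof, given completely in Section 2. It has no iteration, path sum, diagonalization, factorial estimate or case distinction. It uses only Gronwall's inequality and the basic existence theorem for ordinary differential equations.

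Sections 3 and 4 are supplements and are not needed for Theorem 1. The first obtains a rate of optimal order. The second treats the Toda hierarchy and perturbations.

Exponential weights are a classical device [CT]. Teschl [T2] and Michor [M] combined weighted norms with Gronwall's inequality to study spatial asymptotics of integrable lattices. Weighted norms also appear in locality estimates for harmonic lattices, for example in [P]. Here we take a weight that decays away from the observed site. The norm is then finite on all of $M$, so no truncation or a priori decay is needed. The ratio $8/\lambda$ that we use to balance the two coordinates is that of the positive eigenvector in [IST].

## 2. Proof of Theorem 1

### The flow

We first recall, with proof, the standard facts that [IST] also starts from.

A $C^1$ vector field $X$ on a Banach space has a unique maximal flow, and this flow is $C^1$. The curve $y(t)=D\Phi_t(x)y(0)$ solves $\dot y=DX(\Phi_tx)y$. A maximal solution along which $X$ is bounded exists for all time. See [AMR, §4.1]. These statements apply to (1), whose right side is a continuous quadratic map of $M$.

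Following Flaschka [F], put $(Pf)_k=a_kf_{k+1}-a_{k-1}f_{k-1}$. Then (1) reads $\dot L=PL-LP$. Since $P$ is bounded and skew-adjoint, the solution of $\dot U=PU$, $U(0)=I$, is unitary, and $U^*LU$ has derivative zero. Hence $\|L(t)\|=K$. Matrix entries are bounded by the norm, so

$$
|a_k(t)|\le K,\qquad |b_k(t)|\le K. \tag{4}
$$

In particular the flow is global.

### The weighted estimate

**Lemma.** *Let $|\cdot|$ be any norm on $\mathbb R^2$ and let $g\ge0$. Suppose that $y\in C^1(\mathbb R,M)$ satisfies*

$$
|\dot y_k(t)|\le g\max_{|j-k|\le1}|y_j(t)|\qquad\text{for all }k,t.
$$

*Then for all $n$, $t$ and $\mu>0$,*

$$
|y_n(t)|\le e^{ge^\mu|t|}\,\sup_k e^{-\mu|k-n|}|y_k(0)|.
$$

*Proof.* By time reversal, assume $t\ge0$. Put $w_k=e^{-\mu|k-n|}$ and $N(t)=\sup_kw_k|y_k(t)|$. Since $w_k\le1$, the function $N$ is finite and continuous. Since $w_k\le e^\mu w_j$ for $|j-k|\le1$, we have $w_k|\dot y_k|\le ge^\mu N$. Integrate and take the supremum over $k$:

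$$
N(t)\le N(0)+ge^\mu\int_0^tN(s)\,ds .
$$

Gronwall's inequality gives $|y_n(t)|\le N(t)\le e^{ge^\mu t}N(0)$. ∎

### Proof of (A)

Let $z\in\{a_m,b_m\}$ and $y_k=(\alpha_k,\beta_k)=\partial_z(a_k(t),b_k(t))$. Differentiating (1) gives

$$
\dot\alpha_k=(b_{k+1}-b_k)\alpha_k+a_k(\beta_{k+1}-\beta_k),\qquad
\dot\beta_k=4(a_k\alpha_k-a_{k-1}\alpha_{k-1}). \tag{5}
$$

The number $c=8/\lambda=(\sqrt{17}-1)/2>1$ satisfies $2+2c=8/c=\lambda$. Use the norm $|(\alpha,\beta)|=\max(c|\alpha|,|\beta|)$. By (4) and (5),

$$
c|\dot\alpha_k|\le(2+2c)K\max_{|j-k|\le1}|y_j|,\qquad
|\dot\beta_k|\le\frac8c\,K\max_{|j-k|\le1}|y_j| .
$$

So the Lemma applies with $g=\lambda K$. At time zero, $y_k=0$ for $k\ne m$, and $|y_m|\le c$. Therefore

$$
\max(|\alpha_n(t)|,|\beta_n(t)|)\le|y_n(t)|\le c\,e^{\lambda Ke^\mu|t|-\mu|n-m|}. \qquad ∎
$$

### Proof that (A) implies (B)

Let $F=A\circ\Phi_t$. By the chain rule and (A), both $|\partial_{a_n}F(x)|$ and $|\partial_{b_n}F(x)|$ are at most

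$$
f_n=c\sum_m[A]_m\,e^{\omega|t|-\mu|n-m|}.
$$

This sequence is bounded and satisfies $f_{n\pm1}\le e^\mu f_n$. Hence (2) converges absolutely. Collecting its terms by the derivatives of $B$ gives

$$
\begin{aligned}
|\{F,B\}(x)|
&\le\frac{\|a\|_\infty}4\sum_n\Bigl[(f_{n-1}+f_n)|\partial_{b_n}B(x)|+(f_n+f_{n+1})|\partial_{a_n}B(x)|\Bigr]\\
&\le\frac{\|a\|_\infty}4(1+e^\mu)\sum_nf_n[B]_n .
\end{aligned}
$$

This is (B), and Theorem 1 is proved. ∎

### Remarks

1. By (A), the vector $\partial_z\Phi_t(x)$ is the limit in $M$ of its finite truncations. This justifies the coordinate chain rule for every Fréchet differentiable $A$.

2. The superexponential decay given by the series method is retained. If $d=|n-m|>\lambda K|t|>0$, the choice $e^\mu=d/(\lambda K|t|)$ gives $J_{nm}(t)\le c\,(e\lambda K|t|/d)^d$.

3. The proof also controls finite perturbations. Since (1) is quadratic, the difference of two solutions $x(t),x'(t)$ solves (5) exactly, with $(a,b)$ replaced by the average of the two solutions. If both Lax operators have norm at most $K$, then, in the norm used above,
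$$
|x_n(t)-x'_n(t)|\le e^{\lambda Ke^\mu|t|}\sup_ke^{-\mu|k-n|}|x_k(0)-x'_k(0)|.
$$

## 3. A rate of optimal order

Using the same weight in a sum of squares reveals a cancellation in (5). Exponentially weighted $\ell^2$ spaces are familiar from the stability theory of Toda solitons; see [BHW].

**Theorem 2.**

(i) *For every $x\in M$ and $\mu>0$, (A) and (B) hold with $c=2$ and $\omega=2K(1+\sinh\mu)$.*

(ii) *Fix $\mu,K>0$. If (A) holds with $c=2$ and a rate $\omega$ for every $x$ with $\|L\|=K$, then $\omega\ge K\max(2,e^{\mu-1})$.*

Since $2(1+\sinh\mu)\le 2+e^\mu$, the rate in (i) is within a factor $1+e$ of the best possible one with this prefactor. The ratio tends to $1$ as $\mu\to0$. At $\mu=\ln4$ the velocity is $23K/(4\ln 4)<4.15K$. The smallest velocity obtainable from (3) is about $33.2K$.

*Proof of (i).* Let $\alpha,\beta$ be as in (5), and put $q_k=8a_k\alpha_k\beta_{k+1}$. The terms $a_k\alpha_k\beta_k$ cancel in the following derivative:

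$$
\frac d{dt}(4\alpha_k^2+\beta_k^2)=8(b_{k+1}-b_k)\alpha_k^2+q_k-q_{k-1}.
$$

Let $E=\sum_kw_k^2(4\alpha_k^2+\beta_k^2)$ with $w_k=e^{-\mu|k-n|}$. We may differentiate termwise, because $y\in C^1(\mathbb R,M)$ and $\sum_k w_k^2<\infty$. Note that

$$
|w_k^2-w_{k+1}^2|=2w_kw_{k+1}\sinh\mu,\qquad
w_kw_{k+1}|q_k|\le2K\bigl(4w_k^2\alpha_k^2+w_{k+1}^2\beta_{k+1}^2\bigr).
$$

Summation by parts and (4) now give

$$
|\dot E|\le4KE+\sum_k|w_k^2-w_{k+1}^2|\,|q_k|\le4K(1+\sinh\mu)E .
$$

Since $E(0)\le4e^{-2\mu|n-m|}$ and $E\ge\max(\alpha_n^2,\beta_n^2)$, Gronwall's inequality gives (A). The proof that (A) implies (B) holds for any $c$ and $\omega$. ∎

*Proof of (ii).* First take $b_1=K$, $b_0=-K$ and all other coordinates zero. This is a fixed point with $\|L\|=K$, at which (5) gives $\dot\alpha_0=2K\alpha_0$. Thus $J_{00}(t)\ge e^{2Kt}$, which forces $\omega\ge2K$.

Next take $a_0=K$ and all other coordinates zero. Again $\|L\|=K$. With $s=2Kt$, the nonzero coordinates of the solution are

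$$
a_0(t)=\frac K{\cosh s},\qquad b_0(t)=-b_1(t)=K\tanh s .
$$

Differentiate $b_1(t)$ with respect to the initial value $a_0=K$. For $0\le s\le1$, concavity of $\tanh$ gives

$$
J_{10}(t)\ge\tanh s+\frac s{\cosh^2s}\ge s\Bigl(\tanh1+\frac1{\cosh^21}\Bigr)\ge s .
$$

At $t=1/\omega$ we have $s=2K/\omega\le1$. So (A) yields $2K/\omega\le2e^{1-\mu}$, that is, $\omega\ge Ke^{\mu-1}$. ∎

## 4. The hierarchy and perturbations

The Lemma also gives a finite velocity for the systems of [IST, §§3–5]. Consider a global orbit of a $C^1$ vector field on an open subset of $M$. Suppose that:

- the equations at site $k$ involve only sites within distance $R$ of $k$;
- along the orbit, every row of the Jacobian has absolute sum at most $g$.

The weight $w_k=e^{-\mu\lceil|k-n|/R\rceil}$ satisfies $w_k\le e^\mu w_j$ for $|j-k|\le R$. With this weight and the maximum norm on $\mathbb R^2$, the proof of the Lemma gives

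$$
J_{nm}(t)\le\exp\bigl(ge^\mu|t|-\mu\lceil|n-m|/R\rceil\bigr). \tag{6}
$$

It remains to read off $R$ and $g$.

**The Toda hierarchy.** Let $G=\sum_{j=0}^r\gamma_jL^{j+1}$ with real $\gamma_j$ and $\gamma_r=1$. The corresponding equations are

$$
\dot a_k=a_k(G_{k+1,k+1}-G_{k,k}),\qquad
\dot b_k=2(a_kG_{k+1,k}-a_{k-1}G_{k,k-1}).
$$

Their flow on $M$ is global and preserves $\|L\|$ [T1, §12.2], so (4) holds.

An entry of $L^{j+1}$ is a sum of at most $3^j$ monomials of degree $j+1$, one for each walk of $j+1$ steps in $\{-1,0,1\}$ with the given endpoints. The entries $(p,p)$ and $(p,p-1)$ involve only coefficients with indices between $p-\lfloor j/2\rfloor-1$ and $p+\lfloor j/2\rfloor$.

The term $L^{j+1}$ therefore contributes to each equation at most $4\cdot3^j$ monomials of degree $j+2$, counted with multiplicity. Thus (6) holds with

$$
R=\lfloor r/2\rfloor+1,\qquad g=4\sum_{j=0}^r|\gamma_j|\,(j+2)\,3^jK^{j+1}.
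$$

The explicit rate in [IST, Theorem 4.2 and Lemma 4.3] is $2g(1+\mu e^{\mu+1})$, whereas ours is $ge^\mu$. The Kac–van Moerbeke hierarchy is the special case in which $b\equiv0$ and $G$ is even in $L$.

**Perturbations.** Let $W\in C^2(\mathbb R)$ have bounded second derivative. In any of these flows, add

$$
\tfrac12\bigl[W'(\ln(4a_k^2))-W'(\ln(4a_{k-1}^2))\bigr]
$$

to $\dot b_k$. As in [IST], consider a global orbit on which $|a_k|,|b_k|\le C_1$ and $|a_k|^{-1}\le C_2$. The added term contributes at most $2C_2\|W''\|_\infty$ to a row sum of the Jacobian. So (6) holds after replacing $K$ by $C_1$ in $g$ and adding $2C_2\|W''\|_\infty$.
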